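\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{tikz}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Mcg}{Mcg}
\DeclareMathOperator{\Stab}{Stab}
\DeclareMathOperator{\Out}{Out}

\begin{document}
\title{Undistorted meridian stabilisers via a one-step surgery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Hensel's theorem that stabilisers of
multimeridians are undistorted in handlebody groups and compression body
groups. It rests on an explicit surgery, read off in a cover of the
boundary, which moves a meridian system off a given multimeridian in a
single step.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

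Let $V$ be a handlebody, or more generally a compression body, and let
$\Mcg(V)$ be its mapping class group. An essential simple closed curve on
$\partial V$ which bounds a disc in $V$ is a \emph{meridian}, and a
\emph{multimeridian} is a union of disjoint, pairwise non-isotopic
meridians. A finitely generated subgroup of $\Mcg(V)$ is
\emph{undistorted} if its own word norm is bounded by a linear function of
the word norm of $\Mcg(V)$.

This article gives a new proof of the following result of Hensel
\cite[Theorem~1.1]{Hen}.

\begin{theorem}\label{thm:main}
For every handlebody or compression body $V$ and every multimeridian
$\delta$ of $V$, the subgroup $\Stab(\delta)<\Mcg(V)$ preserving the
isotopy class of $\delta$ is finitely generated and undistorted.
\end{theorem}

The theorem has two older relatives. Masur and Minsky's work \cite{MM}
shows that multicurve stabilisers are undistorted in mapping class groups
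of surfaces. Handel and Mosher \cite{HM} proved the same for stabilisers of
free splittings in $\Out(F_n)$, and Hamenst\"adt and Hensel \cite{HH2}
reproved this using sphere surgery. Neither result transfers directly:
handlebody groups are in general exponentially distorted in the mapping
class group of the boundary \cite{HH1}, and their kernels over $\Out(F_n)$
are not finitely generated \cite{McC1}. It also matters that $\delta$ bounds
discs. A separate theorem of \cite{Hen}, which we do not revisit, says that
stabilisers of primitive curves are exponentially distorted in genus at
least three.

\smallskip
Our plan is that of \cite{Hen}. One takes a path in $\Mcg(V)$ ending in the
stabiliser, surgers the meridian systems along it until they miss $\delta$,
and completes the results to graphs which cut the surface into discs. We
also take from \cite{Hen} the idea of recording a surgery by disjoint or
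nested intervals of $\delta$, and the insight that one must bound how often
a transverse arc crosses the next surgered system. Graphs of this kind go
back to the racks of \cite{HH1}.

The bulk of the proof in \cite{Hen} goes into finding suitable intervals.
They are built by iterated surgery, made compatible for neighbouring systems
by a second induction, and then improved by wave exchange moves which have
to be propagated along the whole path. We replace all of this by one rule.
Put a basepoint on each curve of $\delta$, and lift to the universal cover
of $V$. A lifted meridian $c$ separates the lifted surface, and \emph{we
surger $c$ along those intervals of each lift of $\delta$ which $c$
separates from the basepoint}. Disjoint curves then have compatible
surgeries automatically. Moreover, two intervals of the same lifted curve
are never nested, and this gives the crossing bound.

A basepoint is used to make surgery choices consistent in \cite{HH2}, and
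the cover is used in \cite{Hen} to detect waves. What is new here is the use
of the two sides of the entire lifted curve to select the intervals. The
argument treats handlebodies and compression bodies together, and relies on
no result of \cite{Hen} or \cite{MM}. It also shows that $\Stab(\delta)$ is
a coarse Lipschitz retract of $\Mcg(V)$; see Remark~\ref{rem:retract}.

\section{Preliminaries}\label{sec:prelim}

This section contains only standard material. We write $S$ for the outer
boundary of $V$ (so $S=\partial V$ for a handlebody) and $g$ for its genus.
If $g=1$ and there is a meridian, then $V$ is a solid torus and
$\Stab(\delta)$ is the whole group. We therefore assume $g\geq2$.

\subsection{Curves and Graphs}
For finite collections $X,X'$ of curves on $S$, let $i(X,X')$ be the sum of
the geometric intersection numbers of a curve of $X$ with a curve of $X'$.
A finite graph embedded in $S$ is \emph{cellular} if its complementary
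components, the \emph{faces}, are open discs. A pair $\mu$ of essential
simple closed curves \emph{binds} $S$ if $i(\mu,\gamma)>0$ for every
essential curve $\gamma$. The union of transverse representatives is then a
cellular graph. We fix a binding pair $\mu$, and use the following facts
(see \cite{FM} for background).

\begin{enumerate}[(S1)]
\item Finitely many essential simple closed curves, with repetitions
allowed, can be realised so that they are pairwise transverse and in minimal
position, without triple points. (Take hyperbolic geodesics and move them to
generic nearby equidistant curves.)
\item For each $K$, only finitely many $\psi\in\Mcg(S)$ satisfy
$i(\mu,\psi\mu)\leq K$. (Finitely many curves meet $\mu$ at most $K$ times,
and $\mu$ has finite stabiliser.)
\item If two curves are homotopic to closed edge paths of lengths $a$ and
$b$ in the same embedded graph, their intersection number is at most $ab$.
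(Draw parallel strands along the edges and join them by chords near the
vertices.)
\end{enumerate}

\subsection{Compression Bodies and Systems}
A \emph{compression body} is a boundary connected sum of a handlebody,
possibly a ball, with finitely many products $F\times[0,1]$. Here each $F$
is a closed orientable surface of positive genus, and the sums are taken
along $F\times\{1\}$. The surfaces $F\times\{0\}$ form the \emph{inner}
boundary, and the remaining boundary component is the \emph{outer} one. The
manifold $V$ is irreducible, and $\pi_1(S)\to\pi_1(V)$ is onto. Restriction
to $S$ identifies $\Mcg(V)$ with the group of those classes in $\Mcg(S)$
which extend over $V$. This group is finitely generated \cite{McC2}.

A \emph{system} is a finite union of disjoint simple closed curves on $S$
which are null-homotopic in $V$. Inessential and parallel curves are
allowed. By Dehn's lemma a system bounds disjoint discs. Cutting $V$ along
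them produces compression bodies (see \cite[Section~2]{BV}), which we call
the \emph{pieces} of the system. A system is \emph{filling} if each piece is
a ball or a product $F\times[0,1]$. For instance, a maximal multimeridian is
filling.

\begin{lemma}\label{lem:filling}
For a system $C$ the following are equivalent.
\begin{enumerate}[i)]
\item $C$ is filling.
\item The curves of $C$ normally generate the kernel of
$\pi_1(S)\to\pi_1(V)$.
\item The fundamental group of each piece is trivial, or is conjugate in
$\pi_1(V)$ into the fundamental group of an inner boundary component.
\end{enumerate}
\end{lemma}

\begin{proof}
By van Kampen's theorem, $\pi_1(V)$ is the free product of a free group and
the groups $\pi_1(W)$, where $W$ runs through the pieces. The quotient of
$\pi_1(S)$ by the curves of $C$ decomposes in the same way, with each $W$
replaced by its outer boundary. So ii) says that every piece has
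$\pi_1$--injective outer boundary, which is equivalent to~i).

Clearly i) implies iii). Conversely, by the Kurosh subgroup theorem the free
factor $\pi_1(W)$ is a free factor of each subgroup containing it. Closed
surface groups are freely indecomposable, so under iii) the group $\pi_1(W)$
is trivial or a closed surface group. The compression body $W$ is then a
ball or a product.
\end{proof}

By ii), a filling system remains filling if we discard its inessential
curves and keep one curve from each remaining isotopy class. The result is a
filling multimeridian, and has at most $3g-3$ curves.

\begin{lemma}\label{lem:standard}
\begin{enumerate}[i)]
\item A homeomorphism of $S$ which maps some filling system onto a filling
system extends over $V$.
\item Any two filling multimeridians $C,C'$ are joined by a finite sequence
of filling multimeridians in which consecutive terms have intersection
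number zero.
\end{enumerate}
\end{lemma}

\begin{proof}
For i), extend first over the discs, and then over the balls and products.

Part ii) is the classical disc surgery. As $V$ is irreducible, $C$ and $C'$
bound transverse disc systems meeting only in arcs. If there is such an arc,
take one which is outermost on a disc of $C'$, and cut the disc of $C$
containing it along the outermost half-disc. This replaces a curve of $C$ by
two curves which bound a pair of pants with it. The new system is filling by
Lemma~\ref{lem:filling}~ii), is disjoint from $C$ up to isotopy, and meets
$C'$ in fewer points. Repeat until it misses $C'$, and then discard
superfluous curves from every term.
\end{proof}

\section{Stabilisers of Meridians}\label{sec:stab}

We now fix the multimeridian $\delta$ as an actual submanifold of $S$. We
first explain how a graph gives an element of $\Stab(\delta)$, then describe
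the surgery, and finally combine the two.

\subsection{Graphs as Models}

\begin{lemma}\label{lem:model}
There is a constant $L$ with the following property. Let $E\supset\delta$ be
a filling multimeridian, and let $\nu$ be a binding pair in general position
with $E$. Then there are a graph $\Gamma$ with
$E\subset\Gamma\subset E\cup\nu$ and an element $\psi\in\Stab(\delta)$ so
that
\begin{enumerate}[i)]
\item $\Gamma$ has at most $15g$ edges, and each of them either lies in $E$
or is a path in $\nu$ whose interior misses $E$;
\item both curves of $\psi\mu$ are homotopic to closed edge paths of length
at most $L$ in $\Gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The graph $\nu$ is cellular and meets every curve of $E$, so $E\cup\nu$ is
cellular. Let $\Gamma$ be a minimal cellular subgraph containing $E$. By
minimality it has no vertex of valence one, and every edge outside $E$ has
the same face on both sides. Thus each component of $S\setminus E$ contains
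just one face, and there are at most $3g-2$ faces. Forget the vertices of
valence two. If $v$ vertices and $e$ edges remain, then $3v\leq2e$ and
$e-v\leq(3g-2)+(2g-2)$, so that $e\leq3(e-v)\leq15g$. This proves~i).

A cellular graph is determined up to orientation preserving homeomorphism of
$S$ by the abstract graph and the cyclic orders at its vertices. Hence the
triples $(\Gamma,E,\delta)$ that can arise fall into finitely many
homeomorphism types. Pick one triple of each type, and choose $L$ so that
ii) holds for these with $\psi=1$. Any other triple is the image of a chosen
one under an orientation preserving homeomorphism. By
Lemma~\ref{lem:standard}~i), this homeomorphism represents an element
$\psi\in\Stab(\delta)$, which satisfies~ii).
\end{proof}

\subsection{Sides and Surgery}
Let $A$ be a closed annular neighbourhood of $\delta$. Identify each of its
components with $\mathbb R/\mathbb Z\times[-1,1]$, so that the core
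$\mathbb R/\mathbb Z\times\{0\}$ is a curve of $\delta$. The segments
$\{x\}\times[-1,1]$ are the \emph{fibres}, and the one with $x=0$ is the
\emph{base fibre}. A curve or system is \emph{vertical} if it meets $A$ in
finitely many fibres, none of which is a base fibre.

Let $Y$ be the preimage of $S$ in the universal cover $\widetilde V$ of $V$.
It is a connected cover of $S$ with deck group $\pi_1(V)$. The components of
$A$ lift homeomorphically to $Y$, and we give the lifted annuli the same
coordinates. Each lift of a curve in a system $C$ bounds a disc in
$\widetilde V$, and so it separates $Y$ into two \emph{sides}. The
\emph{regions} of $C$ are the components of the complement of these lifts in
$Y$. Two points off the lifts lie in the same region exactly if no lift
separates them. The stabilisers of regions in the deck group are the
conjugates of the fundamental groups of the pieces.

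\begin{definition}\label{def:surgery}
Let $C$ be a vertical system, let $c\subset Y$ be a lift of one of its
curves, and let $\widetilde A$ be a lifted annulus. The \emph{far side} of
$c$, as seen from $\widetilde A$, is the side not containing the base fibre
of $\widetilde A$. Its closure meets $\widetilde A$ in finitely many
disjoint rectangles $J\times[-1,1]$ with $J\subset(0,1)$, whose vertical
edges make up $c\cap\widetilde A$. We call these $J$ the \emph{intervals of
$c$} in $\widetilde A$.

For each interval $J$, replace the two vertical edges of its rectangle by
the two semicircles in $\widetilde A$ with diameters $J\times\{1\}$ and
$J\times\{-1\}$; see Figure~\ref{fig:surgery}. Doing so in every lifted
annulus turns $c$ into a compact $1$--manifold $c^*$. Let
$\widehat C\subset S$ be the union of $\delta$ and the images of all the
$c^*$.
\end{definition}

\begin{figure}[ht]
\centering
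\begin{tikzpicture}[scale=0.9]
  \fill[black!12] (0.5,-1.5) rectangle (2.7,1.5);
  \fill[black!12] (3.3,-1.5) rectangle (4.5,1.5);
  \foreach \s in {0,6.8}{
    \begin{scope}[xshift=\s cm]
      \draw (0,1.5)--(5,1.5) (0,-1.5)--(5,-1.5);
      \draw[dotted] (0,-1.5)--(0,1.5) (5,-1.5)--(5,1.5);
      \draw[very thick] (0,0)--(5,0);
    \end{scope}}
  \node[left] at (0,0) {$\delta$};
  \foreach \x in {0.5,2.7,3.3,4.5}{\draw[thick] (\x,-1.8)--(\x,1.8);}
  \foreach \x in {1.1,2.1}{\draw[thick,dashed] (\x,-1.8)--(\x,1.8);}
  \draw[->] (5.5,0)--(6.3,0);
  \begin{scope}[xshift=6.8cm,thick]
    \draw (0.5,1.8)--(0.5,1.5) arc (180:360:1.1) --(2.7,1.8);
    \draw (0.5,-1.8)--(0.5,-1.5) arc (180:0:1.1) --(2.7,-1.8);
    \draw (3.3,1.8)--(3.3,1.5) arc (180:360:0.6) --(4.5,1.8);
    \draw (3.3,-1.8)--(3.3,-1.5) arc (180:0:0.6) --(4.5,-1.8);
    \draw[dashed] (1.1,1.8)--(1.1,1.5) arc (180:360:0.5) --(2.1,1.8);
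    \draw[dashed] (1.1,-1.8)--(1.1,-1.5) arc (180:0:0.5) --(2.1,-1.8);
  \end{scope}
\end{tikzpicture}
\caption{A lifted annulus, cut open along its base fibre (dotted), and the
surgery of two lifted curves (solid and dashed). The far side of the solid
curve is shaded.}
\label{fig:surgery}
\end{figure}

The operation $c\mapsto c^*$ commutes with deck transformations, and does
not depend on the other curves of $C$. Outside the interior of $A$, the sets
$\widehat C$ and $C$ agree. If $C$ misses $\delta$, then
$\widehat C=C\cup\delta$.

\begin{lemma}\label{lem:disjoint}
If $C$ is a vertical system, then $\widehat C$ is a system. If $C,C'$ are
disjoint vertical systems, then $\widehat C\cap\widehat{C'}=\delta$.
\end{lemma}

\begin{proof}
Let $c,c'$ be distinct lifts of curves in $C\cup C'$, and fix a lifted
annulus. The two curves cut $Y$ into three parts. Their far sides are
disjoint if the base fibre lies in the middle part, and nested otherwise.
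Therefore an interval of $c$ and an interval of $c'$ are disjoint or nested,
and they have no common endpoint. It follows that their semicircles are
disjoint. All semicircles have radius less than $1/2$, and so miss the core.

Thus the compact $1$--manifolds $c^*$ are disjoint from each other and from
the lifts of $\delta$. In particular each $c^*$ is disjoint from its
translates, and so embeds in $S$. The curves of its image lift to closed
curves, and are therefore null-homotopic in $V$. Both claims follow.
\end{proof}

\begin{lemma}\label{lem:fills}
If the vertical system $C$ is filling, then so is $\widehat C$.
\end{lemma}

\begin{proof}
Let $Y_0\subset Y$ be the complement of the interiors of the lifted annuli,
and let $P$ be a region of $\widehat C$. The set $P\cap Y_0$ is nonempty,
since each part into which the core and the semicircles cut an annulus
reaches its boundary. We claim that $P\cap Y_0$ lies in a single region
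of~$C$.

Join two points of $P\cap Y_0$ by a path in $P$, and divide it into subpaths
lying in $Y_0$ or in a lifted annulus. Those in $Y_0$ meet no lift of $C$. A
subpath in an annulus crosses neither the core nor a semicircle. Hence it
runs from $(x,\epsilon)$ to $(x',\epsilon)$, where $\epsilon=\pm1$ and where
$x$ and $x'$ lie in exactly the same intervals. But $(x,\epsilon)$ is on the
far side of a lift $c$ precisely when $x$ lies in an interval of $c$. So no
lift of $C$ separates the endpoints of the subpath, which proves the claim.

The stabiliser of $P$ is therefore contained in the stabiliser of a region
of $C$. Hence condition iii) of Lemma~\ref{lem:filling} passes from $C$ to
$\widehat C$.
\end{proof}

\begin{lemma}\label{lem:twice}
Let $C,C'$ be disjoint vertical systems, and let $E$ be a filling system
with $\delta\subset E\subset\widehat C$. Let $a$ be a segment of a fibre
which lies in the interior of $A$ and misses $E$. Then $a$ meets each curve
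of $\widehat{C'}$ at most twice.
\end{lemma}

\begin{proof}
Let $\gamma$ be a curve of $\widehat{C'}$ meeting $a$. It is not a curve of
$\delta$, so it misses $E$ by Lemma~\ref{lem:disjoint}. Hence $a\cup\gamma$
lies in the outer boundary $F$ of a piece of $E$. Since $E$ is filling,
$\pi_1(F)$ injects into $\pi_1(V)$, and so $\gamma$ bounds a disc
$B\subset F$.

The segment $a$ is transverse to $\gamma$. If they meet three times, then
$a$ has a subarc $b\subset B$ with both endpoints on $\gamma$. Lifting $B$
to $\widetilde V$, we find a lift of $b$ with both endpoints on one lift of
$\gamma$, and hence on one $c^*$. However, the intervals of $c$ in a lifted
annulus are pairwise disjoint, so a segment of a fibre which misses the core
meets $c^*$ at most once. This is a contradiction.
\end{proof}

\subsection{Proof of the theorem}\label{sec:proof}
Fix a finite symmetric generating set of $\Mcg(V)$, and a filling
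multimeridian $C\supset\delta$. For each generator $s$, use
Lemma~\ref{lem:standard}~ii) to choose a sequence of filling multimeridians
from $C$ to $sC$ with at least two terms. Pair its last term with $s\mu$,
and all others with $\mu$. Below, \emph{bounded} means bounded in terms of
$V,\delta,\mu$ and these choices only.

Let $\phi\in\Stab(\delta)$ be a product of $n$ generators. Concatenating
translates of the chosen sequences gives pairs
\[
(C,\mu)=(C_0,\mu_0),\ (C_1,\mu_1),\ \ldots,\ (C_m,\mu_m)=(\phi C,\phi\mu),
\qquad m\leq rn,
\]
each consisting of a filling multimeridian and a binding pair, so that
\[
i(C_j,C_{j+1})=0,\qquad i(C_j\cup\mu_j,\,C_{j+1}\cup\mu_{j+1})\leq k.
\]
Here $r$ and $k$ are bounded, as there are finitely many generators.

Realise $\delta$ and all curves of all $C_j$ and $\mu_j$ simultaneously as
in (S1), with a separate copy for each occurrence of a curve. After an
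ambient isotopy, $\delta$ is our fixed representative. Since there are no
triple points, we can choose $A$ and its coordinates so that all the other
curves are vertical and no two of them cross in $A$.

By Lemmas~\ref{lem:disjoint} and~\ref{lem:fills}, each $\widehat{C_j}$ is a
filling system. Discard superfluous curves to obtain a filling multimeridian
$E_j$ with $\delta\subset E_j\subset\widehat{C_j}$. Applying
Lemma~\ref{lem:model} to $E_j$ and $\mu_j$ yields a graph
$\Gamma_j\subset E_j\cup\mu_j$ and an element $\psi_j\in\Stab(\delta)$.

\medskip
We claim that $\Gamma_j\cap\Gamma_{j+1}$ consists of $\delta$ and a bounded
number of points. By Lemma~\ref{lem:disjoint} we have
$E_j\cap E_{j+1}=\delta$, while $\mu_j\cap\mu_{j+1}$ has at most $k$ points.
Each graph has at most $15g$ edges. By symmetry, it therefore suffices to
bound the number of points in which the interior $e$ of an edge of
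$\Gamma_j$ lying in $\mu_j$ meets $E_{j+1}$.

Outside the interior of $A$, the system $E_{j+1}$ is contained in $C_{j+1}$,
so at most $k$ such points lie there. Inside $A$, the path $e$ follows
fibres. It misses $E_j\supset\delta$, so it cannot traverse $A$. Thus it
meets the interior of $A$ in at most two segments, one at each of its ends.
By Lemma~\ref{lem:twice}, each segment meets each of the at most $3g-3$
curves of $E_{j+1}$ at most twice. The total is at most $k+4(3g-3)$, which
proves the claim.

It follows that $\Gamma_j\cup\Gamma_{j+1}$ is a graph with a bounded number
of edges. By Lemma~\ref{lem:model}~ii), the curves of $\psi_j\mu$ and
$\psi_{j+1}\mu$ are homotopic to edge paths of bounded length in this graph.
Hence $i(\psi_j\mu,\psi_{j+1}\mu)$ is bounded, by~(S3).

\medskip
It remains to consider the ends $j\in\{0,m\}$. Since $\phi$ preserves
$\delta$, the system $C_j$ misses $\delta$, and so
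$E_j\subset C_j\cup\delta$. Also, $\mu_j$ meets $C_j\cup\delta$ in exactly
$i(\mu,C)+i(\mu,\delta)$ points. So the graph $E_j\cup\mu_j$ has a bounded
number of edges. It contains both $\Gamma_j$ and $\mu_j$, and (S3) shows
that $i(\mu_j,\psi_j\mu)$ is bounded.

Altogether, there is a constant $K$, independent of $\phi$, so that every
factor of
\[
\phi=\psi_0\,(\psi_0^{-1}\psi_1)\cdots(\psi_{m-1}^{-1}\psi_m)\,
(\psi_m^{-1}\phi)
\]
lies in the set
\[
X=\{\psi\in\Stab(\delta) : i(\mu,\psi\mu)\leq K\}.
\]
This set is finite by (S2). Thus $X$ generates $\Stab(\delta)$, and the word
norm of $\phi$ with respect to $X$ is at most $m+2\leq rn+2$. This proves
Theorem~\ref{thm:main}.\qed

\begin{remark}\label{rem:retract}
The same estimates give a retraction. Instead of one path, realise
simultaneously the pairs along all edges of the ball of radius $R$ about $1$
in the Cayley graph of $\Mcg(V)$, using one copy of $(fC,f\mu)$ for each
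vertex $f$. Let $\rho_R(f)\in\Stab(\delta)$ be the element assigned to this
pair. In the word metric of $X$, adjacent vertices have images at distance
at most $r$, and $\rho_R$ moves elements of $\Stab(\delta)$ by at most $1$.
Hence, for fixed $f$, the element $\rho_R(f)$ takes only finitely many
values as $R\to\infty$. A diagonal subsequence converges to a coarse
Lipschitz retraction $\Mcg(V)\to\Stab(\delta)$, the analogue of the
retractions in \cite{HM,HH2}.
\end{remark}

\end{document}
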